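# On the Sonine spaces of two sets of finite measure: an inverse theorem for Nazarov's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the constant $e^{C|S||\Sigma|}$ in Nazarov's uncertainty principle on the line can be of the right exponential order only if each of the two sets almost fills an interval of length comparable to its measure. For finite unions of intervals, or bounded sets, the absence of such intervals lowers the exponent as far as $\sqrt{|S||\Sigma|}$, up to logarithms. The regularized Poisson comb shows that this is optimal.

## 1. Annihilating pairs

We first fix notation and recall the two theorems on which the paper rests. Put $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$ and $D=\frac1{2\pi i}\frac d{dx}$. We write $\|f\|_E$ for the norm in $L^2(E)$. Functions may take values in a finite-dimensional Hilbert space. The $L^2$ inequalities below extend to them by summing over coordinates.

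Let $S,\Sigma\subset\mathbb R$ have finite positive measure. Let $P_S$ and $\tilde P_\Sigma$ be the orthogonal projections onto the functions with support in $S$ and with spectrum in $\Sigma$, and let $F=\tilde P_\Sigma P_S$. Define
$$\Lambda(f;S,\Sigma)=\big(\|f\|_{S^c}^2+\|\hat f\|_{\Sigma^c}^2\big)^{1/2},\qquad e^{-N(S,\Sigma)}=\inf_{\|f\|=1}\Lambda(f;S,\Sigma)^2=1-\|F\|.$$
The number $N$ is symmetric in the two sets and invariant under $(S,\Sigma)\mapsto(tS,\Sigma/t)$. It is finite by the theorem of Amrein–Berthier and Benedicks [3, 4]. Nazarov [10] proved that
$$N(S,\Sigma)\le C(1+|S||\Sigma|).\tag{1}$$

The Hilbert–Schmidt norm gives $\|F\|^2\le|S||\Sigma|$, hence $\|\hat f\|_\Sigma^2\le2|S||\Sigma|\|f\|^2+2\|f\|^2_{S^c}$. Using this when $|S||\Sigma|\le1/4$, and (1) otherwise, we get a form of (1) which can be iterated:
$$\|f\|^2\le e^{C|S||\Sigma|}\big(\|\hat f\|^2_{\Sigma^c}+2\|f\|^2_{S^c}\big).\tag{2}$$

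The second theorem is the Turán–Nazarov lemma [10]. If $p$ is a linear combination of $q$ exponentials with real frequencies, and $E$ is a measurable subset of an interval $I$, then $\sup_I|p|\le(C|I|/|E|)^{q-1}\sup_E|p|$. With Chebyshev's inequality this gives
$$\|p\|_I\le(C|I|/|E|)^q\,\|p\|_E.\tag{3}$$
By continuity, (3) holds for every solution of $\Pi(D)p=0$, where $\Pi$ is a polynomial of degree $q$ with real zeros.

## 2. Sonine spaces with many gaps

The functions which vanish on $S$, and whose Fourier transforms vanish on $\Sigma$, form the Sonine space of the pair. For two intervals these are the spaces of de Branges [5]. Burnol [6] found their structure functions by inverting $P_S+\tilde P_\Sigma$ on the orthogonal complement. For any pair, the norm of this inverse is exactly $e^{N(S,\Sigma)}$.

Write $n=|S||\Sigma|$. For two intervals $N\sim\pi n$ (Fuchs [7]), so (1) cannot be improved in terms of $n$ alone.

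A different example comes from regularizing the Poisson comb, as in Kahane's construction of Sonine functions reported in [6]. Let $u$ be a large integer, let $T=u^3$, and take
$$f(x)=e^{-\pi x^2/T^2}\sum_{k\in\mathbb Z}e^{-\pi T^2(x-k)^2},\qquad \hat f(\xi)=\sum_{k\in\mathbb Z}e^{-\pi k^2/T^2}e^{-\pi T^2(\xi-k)^2}.$$
For $S=\Sigma=\bigcup_{|k|\le uT}[k-u/T,k+u/T]$ we have $|S|\sim4u^2$, $\|f\|\ge c$ and $\Lambda(f;S,\Sigma)\le Ce^{-cu^2}$. Thus $N\ge c\sqrt n$, although the components of $S$ are only about $1/|\Sigma|$ long.

**Definition.** Let $0<\gamma\le1/2$. A set $S$ is *$(\ell,\gamma)$-thin* if $|S\cap I|\le(1-\gamma)\ell$ for every interval $I$ of length $\ell$.

This property passes to the integer multiples of $\ell$, and every set has it with $\ell=2|S|$. From now on the constants $C,c$ may depend on $\gamma$. The two examples show that no bound for $(\ell,\gamma)$-thin sets can be of smaller order than
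$$\ell|\Sigma|+\sqrt n=\eta n,\qquad\text{where }\ \eta=\ell/|S|+n^{-1/2}.$$

The problem is whether other pairs can do better than these two. We prove in Section 5 that:

- $N\le C\eta^\kappa n$ for all measurable sets, with an absolute $\kappa>0$ (Theorem 7);
- $N\le C\eta n$ up to logarithms, for finite unions of intervals and for bounded sets (Theorem 8).

Much is known when $\Sigma$ is an interval. The Logvinenko–Sereda theorem, in Kovrijkine's form [9], gives $N\le C(1+\ell\operatorname{diam}\Sigma)$. Abreu and Speckbacher [1] have shown that the extremal $S$ is then an interval, and Zelent [11] has proved stability for fixed $n$. For general spectra, Amit and Olevskii [2] obtained a qualitative gain from periodic gaps in $S$. We know of no earlier result on the shape of the pairs which saturate (1) when both sets are arbitrary.

## 3. A problem of simultaneous localization

Polynomials in $x$ and $D$ preserve both support and spectrum. We use polynomials of degree about $\sqrt n$ to confine $f$ to pieces of $S$ and $\Sigma$ which are too small to carry it.

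A *chain* is a finite sequence of adjacent intervals $Q_1,\dots,Q_q$, with lengths $d_l$ and midpoints $t_l$. We attach to it
$$\Pi(t)=\prod_l(t-t_l),\qquad J_l(t)=d_l^{3/4}\,\frac{\Pi(t)}{t-t_l},\qquad J=(J_1,\dots,J_q).$$
These are weighted Lagrange polynomials, that is, multiples of the evaluators at the $t_l$ in a finite-dimensional de Branges space.

**Lemma 1.** *Suppose that all $d_l\ge r$. Then $|J'|\le Cr^{-1}\log(1+q)|J|$ on $\mathbb R$.*

*Moreover, let $0<\tau<1$. There are sets $U_l$, each a union of at most $C\tau^{-5}$ intervals $Q_k$ with $\operatorname{dist}(t_l,Q_k)\le d_k/\tau$, with the following property. If $t$ lies in the chain and $(t-t_l)v_l=d_l^{3/4}b+e_l$ for all $l$, then*
$$\sum_{l:\,t\notin U_l}|v_l|^2\le C\sqrt\tau\sum_l|v_l|^2+Cr^{-2}\sum_l|e_l|^2 .$$
*The constants are absolute.*

Fix $t$ and let $Q_k$ be an interval of the chain nearest to $t$. For $l\ne k$ we have $|t-t_l|\ge\max(d_l,r|l-k|)/2$. Hence $w_l=d_l^{3/2}(t-t_l)^{-2}$ is at most $C\int|t-y|^{-3/2}dy$, the integral being over the half of $Q_l$ farther from $t$. Therefore
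$$\sum_{l\ne k,\ |t-t_l|\ge R}w_l\le CR^{-1/2}.\tag{4}$$
In $J_l'/J_l=\sum_{j\ne l}(t-t_j)^{-1}$, the terms $j\ne k$ total at most $Cr^{-1}\log(1+q)$. The term $j=k$ is controlled by
$$\sum_{l\ne k}\frac{|J_l|^2}{(t-t_k)^2}=d_k^{-3/2}|J_k|^2\sum_{l\ne k}w_l\le Cr^{-2}|J_k|^2 .$$
This proves the first assertion.

Write $l\to k$ if $\operatorname{dist}(t_l,Q_k)\le d_k/\tau$. Say that $j$ *screens* $l$ if $l\to j$ and $d_l\le\tau^3d_j$. Let $U_l$ be the union of the $Q_k$ such that $l\to k$ and no index strictly between $l$ and $k$ screens $l$. Apart from $Q_l$ and at most two screening intervals, these $Q_k$ satisfy $\tau d_l/2\le d_k\le\tau^{-3}d_l$ and are within distance $\tau^{-4}d_l$ of $t_l$. So there are at most $C\tau^{-5}$ of them.

Let $t\in Q_k$ and $t\notin U_l$. Either $|t-t_l|>d_k/\tau$, or some $j$ strictly between $l$ and $k$ screens $l$. For a given $j$, the indices of the second kind satisfy $|t-t_l|\ge|t-t_j|$ and $\sum d_l\le Cd_j/\tau$. Their weights therefore total at most $C\sqrt\tau\,w_j$. With (4) we obtain
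$$\sum_{l:\,t\notin U_l}w_l\le C\sqrt\tau\Big(d_k^{-1/2}+\sum_{j\ne k}w_j\Big).$$
It remains to multiply by $|b|^2$ and to use
$$d_k^{-1/4}|b|\le|v_k|+|e_k|/r,\qquad \big||v_j|-\sqrt{w_j}\,|b|\big|\le2|e_j|/r\quad(j\ne k).\qquad\square$$

**Definition.** Let $a>0$ and $I=[\xi_0-1/a,\xi_0+1/a]$. Take a chain of $q$ intervals which covers the concentric interval $2I$ and lies in $4I$, and an integer $M\ge q$. The associated *multiplier* is
$$m=a^{q-1/4}J\varphi^M,\qquad\varphi(\xi)=\big(1+2\pi ia(\xi-\xi_0)\big)^{-1}.$$

If all $d_l\ge r$, looking at the component $m_k$ on $Q_k$ and using Lemma 1, we find
$$|m|\ge|\varphi|^M\max\big(a^q|\Pi|,\,(ar/2)^q\big)\ \text{ on }I,\qquad|m'|\le C\Big(Ma+\frac{\log(1+q)}r\Big)|m|\ \text{ on }\mathbb R.\tag{5}$$

Our chains are built as follows. Given a set $E$, a number $\sigma>0$ and $r\le1/a$, we cover $2I$ from left to right. At each step we take the longest subinterval of $2I$ which starts at the current point and meets $E$ in measure at most $\sigma$, and we lengthen it to $r$ if it is shorter. We call the result the *$(E,\sigma,r)$-chain*. Each of its intervals has length $r$ or meets $E$ in measure at most $\sigma$, and $q\le1+|E|/\sigma$.

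**Lemma 2.** *For every multiplier,*
$$\Lambda\big(m(D)f;\,S+[-4Ma,4Ma],\,\Sigma\cap I\big)\le C^q\big(\Lambda(f;S,\Sigma)+e^{-M}\|f\|\big).$$

The function $\varphi$ is the Fourier transform of a measure on $[0,\infty)$ whose variation has mass $1$ and gives $e^{x/2a}$ the integral $2$. Each $a(\xi-t_j)\varphi$ is a combination of $1$ and $\varphi$ with bounded coefficients. So $m_l(D)$ is the convolution with a measure of variation at most $C^q$, and the variation outside $[0,4Ma]$ is at most $C^q2^Me^{-2M}$. On the Fourier side, $|m_l|\le C^q$ everywhere and $|m_l|\le C^q(2\pi)^{q-M}$ outside $I$. $\square$

**Proposition 3.** *There are $r,c_0\in(0,1/2)$, depending only on $\gamma$, with the following property. Let $S$ be $(1,\gamma)$-thin, let $\lambda>0$, and let $m,\tilde m$ be multipliers such that:*

- *the chain of $m$ covers $\Sigma$, its intervals have length at least $r$, and each has length $r$ or meets $\Sigma$ in measure at most $c_0/\lambda$;*
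- *the chain of $\tilde m$ covers $S$, each of its intervals meets $S$ in measure at most $\lambda$, and $|\tilde m'|\le c_0|\tilde m|$.*

*Then for every $f\in L^2$ the array $G=\big(\tilde m_j(x)\,m_l(D)f\big)_{j,l}$ satisfies $\Lambda(G;S,\Sigma)\ge c_0\|G\|$.*

Tildes refer to the chain of $\tilde m$. The function $\tilde d_j^{-3/4}(x-\tilde t_j)G_{jl}$ does not depend on $j$. In the other variable,
$$(D-t_l)G_{jl}=d_l^{3/4}b_j+e_{jl},\qquad b_j=a^{q-1/4}\tilde m_j\,(\Pi\varphi^M)(D)f,\qquad e_{jl}=(D\tilde m_j)\,m_l(D)f,$$
and $\|e\|\le c_0\|G\|$. We apply Lemma 1 at each $x\in S$, and to the Fourier transforms at each $\xi\in\Sigma$. This gives
$$\sum_{j,l}\Lambda(G_{jl};S\cap\tilde U_j,\Sigma\cap U_l)^2\le\Lambda(G;S,\Sigma)^2+C\big(\sqrt\tau+c_0^2r^{-2}\big)\|G\|^2.\tag{6}$$

Now $|S\cap\tilde U_j|\le C\tau^{-5}\lambda$. The set $\Sigma\cap U_l$ lies in the union of an interval of length $4r/\tau$ and a set of measure at most $C\tau^{-5}c_0/\lambda$. If $v$ has spectrum in that interval, which we may center at $0$, then
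$$\|v\|_S^2\le(1-\gamma)\sum_k\sup_{[k,k+1]}|v|^2\le(1-\gamma)\big(\|v\|^2+2\|v\|\|v'\|\big)\le(1-\gamma+Cr/\tau)\|v\|^2.$$
With the Hilbert–Schmidt bound for the remaining set, the operator $F$ of the pair $(S\cap\tilde U_j,\Sigma\cap U_l)$ satisfies
$$\|F\|^2\le1-\gamma+Cr/\tau+C\tau^{-10}c_0.$$
Choose $\tau$, then $r$, then $c_0$ small. Then the left side of (6) is at least $\frac\gamma4\|G\|^2$, and its last term is at most $\frac\gamma8\|G\|^2$. $\square$

## 4. Two ways of discarding part of a set

Lemma 2 thickens $S$, and an arbitrary measurable set may have structure on too many scales to allow this. We therefore discard parts of $S$ and $\Sigma$ until a suitable scale appears. The idea of gradually enlarging the set where $f$ is small, by local approximation with exponential sums, comes from Nazarov's spreading lemma [10].

An *$h$-cell* is an interval $[kh,(k+1)h)$ with $k\in\mathbb Z$. Put $\theta=\gamma/100$. Let $S[h]$ be the union of the $h$-cells in which $S$ has density greater than $1-\theta$, and let $S^+[h]=S[h]+[-\theta h,\theta h]$. Counting cells gives, for every interval $Q$,
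$$|S^+[h]|\le2|S|,\qquad|S^+[h]\cap Q|\le(1+4\theta)(|S\cap Q|+4h).\tag{7}$$
In particular, if $S$ is $(1,\gamma)$-thin and $h\le\theta$, then $S^+[h]$ is $(1,\gamma/2)$-thin.

**Lemma 4.** *Let $f=f_0+f_1+\dots+f_k$, where $f_1,\dots,f_k$ have bounded spectra. Let $\Pi_i$ be monic of degree $q_i\ge0$ with real zeros, and put $q=\sum q_i$. Then*
$$\|f\|_{S[h]^c}\le C^{q+1}\Big(\|f\|_{S^c}+\|f_0\|+\sum_{i\ge1}\frac{(2\pi h)^{q_i}}{q_i!}\|\Pi_i\hat f_i\|\Big).$$

On an $h$-cell $Q$, let $p_i$ solve $\Pi_i(D)p_i=0$ with the Cauchy data of $f_i$ at the left end. The Cauchy kernel has modulus at most $(2\pi)^{q_i}t^{q_i-1}/(q_i-1)!$, so
$$\|f_i-p_i\|_Q\le\frac{(2\pi h)^{q_i}}{q_i!}\|\Pi_i(D)f_i\|_Q.$$
(For $q_i=0$ take $p_i=0$.) If $Q$ is not in $S[h]$, then $|Q\setminus S|\ge\theta h$. We apply (3) to $\sum p_i$ with $E=Q\setminus S$, and sum the squares over these cells. $\square$

**Lemma 5.** *Let $hH=n$, $1\le s\le n$ and $\epsilon\ge e^{-n}$. Let $S,\Sigma$ be bounded, $\|f\|=1$ and $\Lambda(f;S,\Sigma)\le\epsilon$. Let $A$ be a union of at most $p$ $h$-cells and $B$ a union of at most $k$ $H$-cells, where $p,k\ge1$. Suppose that $\Lambda(f;A,B)\le2e^s\epsilon$.*

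*Then there are $A'\supset A$ and $B'\supset B$, made of at most $Cp\sqrt{n/s}$ and $Ck\sqrt{n/s}$ such cells, with*
$$\Lambda(f;A',B')\le C\epsilon\exp\Big(C\sqrt{s/n}\,\Big(\frac kp\,H\,|S\setminus A|+\frac pk\,h\,|\Sigma\setminus B|\Big)\Big).$$

After a dilation, $h=H=\sqrt n$. Put $f_x(y)=2^{1/4}e^{-\pi(y-x)^2}f(y)$ and $d\mu=|\widehat{f_x}(\xi)|^2dx\,d\xi$. This is a probability measure in which $f$ and $\hat f$ play symmetric roles.

Choose $u\in[\sqrt s,2\sqrt s]$ with $\sqrt n/u$ an integer, and let $A^*$ be $A$ together with the adjacent $h$-cells. Enumerate the $u$-cells outside $A^*$ as $K_1,K_2,\dots$, so that $a_i=|S\cap3K_i|$ is nonincreasing. Then $\sum a_i\le3|S\setminus A|$. The numbers $\epsilon_i^2=\int_{K_i}\|f_x\|^2_{(S\cap3K_i)^c}\,dx$ satisfy
$$\sum_i\epsilon_i^2\le\|f\|^2_{S^c}+e^{-2\pi s}\|f\|^2_{A^c}+e^{-2\pi n}\le C\epsilon^2 .$$

Let $i_j=2^j\lceil p\sqrt n/u\rceil$ and $X_j=A^*\cup K_1\cup\dots\cup K_{i_j}$ for $j\ge0$. Define $Y_j$ in the same way from $\Sigma,B,k$, so that $|Y_j|\le C2^jk\sqrt n$. Write $\mu_{j,j'}=\mu\big((X_j\times Y_{j'})^c\big)$.

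For $x\in K_i\subset X_{j+1}\setminus X_j$, apply (2) to $f_x$ and the pair $(S\cap3K_i,Y_{j+1})$. Integrating in $x$, and adding the mass of the rest of $(X_j\times Y_{j+1})^c$, we get
$$\mu_{j,j+1}\le\exp\big(Ca_{i_j}|Y_{j+1}|\big)\Big(\mu_{j+1,j+1}+2\sum_{i_j<i\le i_{j+1}}\epsilon_i^2\Big).$$
Since $\sum_ji_ja_{i_j}\le2\sum_ia_i$, these exponents total at most $Cu\frac kp|S\setminus A|$. The symmetric argument, with $X_j$ in place of $Y_{j+1}$, bounds $\mu_{j,j}$ in terms of $\mu_{j,j+1}$. Its exponents total at most $Cu\frac pk|\Sigma\setminus B|$. As $\mu_{j,j}\to0$, iteration bounds $\mu_{0,0}^{1/2}$ by the right side of the asserted inequality.

Let $A'$ and $B'$ be the unions of the $\sqrt n$-cells which meet $X_0$ and $Y_0$. A point outside $A'$ lies in a cell of length at least $1$ disjoint from $X_0$. Hence $\|f\|^2_{A'^c}\le C\mu(X_0^c\times\mathbb R)\le C\mu_{0,0}$, and likewise for $\hat f$. $\square$

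Alternating the two lemmas gives the scale we need. No thinness is assumed here.

**Proposition 6.** *Let $\delta>0$ be small enough, and put $\rho=\delta^9$. Let $S,\Sigma$ be bounded, with $|S|\le\alpha$, $|\Sigma|\le\beta$ and $n=\alpha\beta\ge\rho^{-9}$. Suppose that $\|f\|=1$ and $\Lambda(f;S,\Sigma)\le e^{-\delta n}$.*

*Then there are $h\in2^{\mathbb Z}$ with $S[h]\ne\emptyset$, and a point $\xi_0$, with the following property. Let $0<h'\le he^{-2/\rho^6}$. Let $m$ be any multiplier centered at $\xi_0$ with $M=\lceil n\rceil$, $4Ma=\theta h'$ and $q\le\rho^9n$. Then $g=m(D)f$ is nonzero and*
$$\Lambda(g;S^+[h'],\Sigma\cap I)\le(h/h')^{2q}\,e^{-\rho^2n/2}\,\|g\|.$$

We keep $f$ fixed, shrink $S$ and $\Sigma$, and increase a number $\epsilon$, always maintaining $\Lambda(f;S,\Sigma)\le\epsilon$. Initially $\epsilon=e^{-\delta n}$. It suffices to obtain the conclusion for the smaller sets. As long as $|S|>\rho\alpha$, we perform the following round.

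*Choice of the scale.* The measure $|S\setminus S[h]|$ tends to $0$ with $h$ and equals $|S|$ for large $h$. Choose $h\in2^{\mathbb Z}$ with
$$|S\setminus S[h]|\le\rho\alpha<|S\setminus S[2h]|.$$
Put $H=n/h$ and $A=S[h]$. The number of cells of $A$ lies between $1$ and $2\alpha/h$.

*Reduction of $\Sigma$.* If some union $B$ of at most $\rho^{-2}$ $H$-cells satisfies $|\Sigma\setminus B|\le\sqrt\rho\,\beta$, take this $B$ with $k=\rho^{-2}$ and $\nu=\sqrt\rho$. Otherwise take $B=\emptyset$, $k=\rho^{-1}$ and $\nu=1$.

With $p=k\sqrt{\rho/\nu}\,\alpha/h\ge2\alpha/h$, the inner bracket in Lemma 5 is at most $2\sqrt{\rho\nu}\,n$. Apply that lemma with $s=n$. Then apply it again to the resulting sets, with $(Cp,Ck)$ and $s=C\sqrt{\rho\nu}\,n$. We obtain a union $B'$ of at most $Ck(\rho\nu)^{-1/4}\le k/\rho$ cells. We replace $\Sigma$ by $\Sigma\cap B'$, and multiply $\epsilon$ by $\exp(C(\rho\nu)^{3/4}n)$.

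Now $\Sigma$ lies in at most $\rho^{-3}$ $H$-cells $V_i$. If $\nu=1$, it lies in at most $\rho^{-2}$ cells, so its measure has dropped by more than $\sqrt\rho\,\beta$.

*Reduction of $S$.* We stop if one of these cells, $V$, satisfies
$$\|\Pi\hat f\|_V\ge H^{\deg\Pi}e^{\rho^2n}\epsilon\quad\text{for all monic }\Pi\text{ with real zeros and }\deg\Pi\le\rho^9n.\tag{8}$$
Otherwise each $V_i$ has a polynomial $\Pi_i$ violating (8). Apply Lemma 4 at scale $2h$ with $\hat f_i=1_{V_i}\hat f$. The total degree is at most $\rho^6n$, and $(4\pi n)^{q_i}/q_i!\le e^{\rho^2n}$. So we may replace $S$ by $S\cap S[2h]$, multiplying $\epsilon$ by $e^{C\rho^2n}$. The measure of $S$ drops by more than $\rho\alpha$, and the round is over.

Suppose that we never stop. There are at most $\rho^{-1}$ rounds, of which at most $\rho^{-1/2}$ have $\nu=1$. At the end $|S||\Sigma|\le\rho n$, while
$$\log\epsilon\le-\delta n+C\big(\rho^{-1/2}\rho^{3/4}+\rho^{-1}\rho^{9/8}+\rho^{-1}\rho^2\big)n\le-\delta n+C\delta^{9/8}n.$$
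For small $\delta$ this contradicts (1).

So (8) holds in some round. Take the $h$ of that round, and let $\xi_0$ be the center of $V$. Apply Lemma 4 at scale $h'$ with $\Pi_i=(\xi-\xi_i)^{q_i}$, where $\xi_i\in V_i$ and $q_i=\lceil\rho^6n\rceil$. We have
$$(2\pi h'H)^{q_i}/q_i!\le(2\pi e\rho^{-6}h'/h)^{q_i}\le e^{-n},$$
and the total degree is at most $2\rho^3n$. Hence $\Lambda(f;S[h'],\Sigma)\le e^{C\rho^3n}\epsilon$, and Lemma 2 gives
$$\Lambda(g;S^+[h'],\Sigma\cap I)\le C^qe^{C\rho^3n}\epsilon .$$

On the other hand, $aH$ is comparable to $h'/h$. So $V\subset I$, and $|\varphi|^M\ge e^{-\rho^3n}$ on $V$. By (5) and (8),
$$\|g\|\ge(ch'/h)^q\,e^{(\rho^2-\rho^3)n}\epsilon.$$
The last two inequalities prove the proposition. $\square$

## 5. The constant $N(S,\Sigma)$ for thin sets

In both theorems $S$ and $\Sigma$ are measurable, $1\le n=|S||\Sigma|<\infty$, and $S$ is $(\ell,\gamma)$-thin. In the proofs, $r$ and $c_0$ are the constants of Proposition 3 for $\gamma/2$.

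**Theorem 7.** *With $\kappa=10^{-4}$, and with no further assumption on the sets,*
$$N(S,\Sigma)\le C\Big(\frac\ell{|S|}+\frac1{\sqrt n}\Big)^{\kappa}n .$$

Replacing $\ell$ by an integer multiple, we may assume that $\eta:=\ell/|S|\ge n^{-1/2}$, and we must show $N\le C\eta^\kappa n$. By (1) we may take $\eta$ small, and then $n$ is large. Dilate so that $\ell=1$, and put
$$\alpha=|S|=1/\eta\le\sqrt n,\quad\beta=|\Sigma|=\eta n,\quad\delta=\eta^\kappa,\quad\lambda=C_1\log(2+\alpha),\quad\sigma=\frac{c_0}{10\lambda},$$
where $C_1$ is a large constant. Suppose that $N>2\delta n$. Then some unit vector has $\Lambda(f;S,\Sigma)<e^{-\delta n}$. This persists when both sets are cut down to a large bounded interval, so we may assume them bounded.

Apply Proposition 6. Since $S[h]\ne\emptyset$, thinness forces $h<1$, so $h'=he^{-2/\rho^6}\le\theta$. Let $m$ be the multiplier of the $(\Sigma,\sigma,r)$-chain. It has
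$$q\le C\eta n\log(1/\eta)\le\eta^{81\kappa}n=\rho^9n,$$
and so $(h/h')^{2q}\le e^{4\rho^3n}$. The set $S_1=S^+[h']$ is $(1,\gamma/2)$-thin and has measure at most $2\alpha$. With $\Sigma_1=\Sigma\cap I$ and $g=m(D)f$, we have
$$\Lambda(g;S_1,\Sigma_1)\le e^{-\rho^2n/4}\|g\|\le e^{-2\delta^{19}n}\|g\|.$$

Now apply Proposition 6 to the vector-valued function $g/\|g\|$, with space and frequency exchanged, and with $(\delta^{19},2n)$ in place of $(\delta,n)$. The new parameter is $\rho_1=\eta^{171\kappa}\ge n^{-1/100}$. The new scale satisfies $h_1\le2\beta$, because $\Sigma_1[h_1]\neq\emptyset$. Take $h_1'=\min(h_1e^{-2/\rho_1^6},\sigma)$, and let $\tilde m$ be the multiplier of the $(S_1,\lambda,\lambda)$-chain. Then $\tilde q\le1+2\alpha\le3\sqrt n$ is admissible, and $\log(h_1/h_1')\le Cn^{0.06}$. So the array $G=(\tilde m_jg_l)$ is nonzero and
$$\Lambda\big(G;S_1\cap\tilde I,\ \Sigma_1^+[h_1']\big)\le\exp\big(Cn^{0.56}-n^{0.98}\big)\|G\|.\tag{9}$$

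The hypotheses of Proposition 3 hold for this pair. Indeed, $\Sigma_1^+[h_1']\subset2I$. By (7), an interval which meets $\Sigma$ in measure at most $\sigma$ meets $\Sigma_1^+[h_1']$ in measure at most $c_0/\lambda$. Finally, if $C_1$ is large, (5) gives
$$|\tilde m'|\le C\big(\sigma+\lambda^{-1}\log(2+2\alpha)\big)|\tilde m|\le c_0|\tilde m|.$$
Thus the left side of (9) is at least $c_0\|G\|$, which is impossible for large $n$. $\square$

**Theorem 8.** *Let $R\ge2+n$. Suppose that $S$ and $\Sigma$ are unions of at most $R$ intervals, or that $\operatorname{diam}S\cdot\operatorname{diam}\Sigma\le R$. Then*
$$N(S,\Sigma)\le C\Big(\sqrt{|S||\Sigma|}+\ell|\Sigma|\log\big(2+|S|/\ell\big)\Big)\log R .$$

By the examples of Section 2, both terms are necessary apart from the logarithms.

Call the bracket $K$. We may assume that $|S|/n\le\ell\le2|S|$, since this adjustment of $\ell$ multiplies $K$ by at most a constant. Dilate so that $\ell=1$. Then $\frac12\le|S|\le n$, $1\le|\Sigma|\le2n$ and $K\le Cn$. We may also assume that $R$ is large.

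Suppose first that the sets are unions of intervals. Put
$$\lambda=C_1\log(2+|S|)+\sqrt{|S|/|\Sigma|},\qquad\sigma=\frac{c_0}{10\lambda},\qquad M=\lceil R^2\rceil,\qquad a=R^{-6}.$$
Let $S_1,\Sigma_1$ be the $4Ma$-neighbourhoods of $S,\Sigma$. The added measure is at most $16R^{-3}\le\min(\sigma,\gamma/2)$. We use the $(\Sigma,\sigma,r)$-chain for $m$ and the $(S_1,\lambda,\lambda)$-chain for $\tilde m$. Then $q+\tilde q\le CK\le M$, and $|\tilde m'|\le c_0|\tilde m|$ by (5) if $C_1$ is large.

Let $\|f\|=1$ and $\epsilon=\Lambda(f;S,\Sigma)\le1/2$. Some component of $\Sigma$ carries at least $1/(2R)$ of the energy of $\hat f$. Center $m$ in that component. On it $|\varphi|^M\ge1/2$, so $g=m(D)f$ has $\|g\|\ge R^{-CK}$ by (5). Lemma 2 then gives
$$\Lambda(g;S_1,\Sigma\cap I)\le R^{CK}(\epsilon+e^{-M})\|g\|.$$

If the factor on the right is at most $1/2$, repeat the argument on the other side, centering $\tilde m$ in the component of $S_1$ where $g$ has most energy. We get a nonzero $G$ with
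$$\Lambda(G;S_1\cap\tilde I,\Sigma_1\cap2I)\le R^{CK}(\epsilon+e^{-M})\|G\|,$$
and Proposition 3 applies to it. So in either case $R^{CK}(\epsilon+e^{-M})\ge c_0$. Since $K\le CR$, the term $e^{-M}$ is negligible, and $\epsilon\ge R^{-CK}$.

Now let the sets be bounded, with $\|f\|=1$ and $\Lambda(f;S,\Sigma)=e^{-t}$, $t>0$. In Lemma 4 take $f_1=\tilde P_\Sigma f$, $\Pi_1=(\xi-\xi_0)^{\lceil ct\rceil}$ with $\xi_0\in\Sigma$, and $h=c'/\operatorname{diam}\Sigma$. Choosing first $c$ and then $c'\le\theta$ small, we get $\|f\|_{S[h]^c}\le Ce^{-t/2}$. The set $S[h]$ is $(1,\gamma/2)$-thin, has measure at most $2|S|$, and consists of at most $CR$ intervals. We treat $\Sigma$ in the same way and apply the first case, or (1) if the new product of measures is below $1$. $\square$

Theorem 7 and the symmetry of $N$ give the inverse theorem.

**Corollary 9.** *Suppose that $N(S,\Sigma)\ge\delta|S||\Sigma|$ and $|S||\Sigma|\ge(C/\delta)^{2/\kappa}$, where $0<\delta\le1$. Then $S$ has density greater than $1-\gamma$ in some interval of length $(\delta/C)^{1/\kappa}|S|$, and $\Sigma$ has density greater than $1-\gamma$ in some interval of length $(\delta/C)^{1/\kappa}|\Sigma|$.*

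In the opposite direction, two sets which contain intervals of a fixed proportion of their measures have $N\asymp|S||\Sigma|$ when this product is large.

The theorems also limit the decay of a function with many gaps, even after rearrangement. Let $f^*$ denote the decreasing rearrangement of $|f|$.

**Corollary 10.** *Let $f\ne0$ vanish outside an $(\ell,\gamma)$-thin set, possibly of infinite measure. If $f^*(t)+(\hat f)^*(t)=O(e^{-t^p})$, then $p\le2-\kappa$. If in addition $|f(x)|+|\hat f(x)|=O(e^{-|x|^b})$ for some $b>0$, then $p\le1$.*

Take $S=\{|f|>f^*(t)\}$ and $\Sigma=\{|\hat f|>(\hat f)^*(t)\}$. These sets have measure at most $t$, and $N\ge t^p-O(1)$. Theorem 7 gives $N=O(t^{2-\kappa})$. Under the additional hypothesis both sets may be cut down to $[-t^A,t^A]$ for a fixed $A$, and Theorem 8 gives $N=O(t\log^2t)$. $\square$

Kahane's construction with compactly supported Gevrey functions realizes every $p<1$.

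We have not proved the square-root law for all measurable sets. It would amount to $\kappa=1$ in Theorem 7, and our value of $\kappa$ is far from this. Nor does the method give the best constant in (1), or the exponent $1/d$ expected in dimension $d$ [8].
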